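\documentclass[oneside,intlimits]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Rd}{\mathbb{R}^{d}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\orth}{\mathrm{orth}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\emax}{\epsilon_{\max}}
\newcommand{\nubi}{\nu_{\mathrm{bi}}}
\newcommand{\HG}{\mathcal{H}_{G}}
\newcommand{\umu}{\underline{\mu}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\oB}{\mathring{B}}
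\newcommand{\oX}{\mathring{X}}

\begin{document}

\title[Fractal curvatures via convergence in distribution]{Fractal curvatures of self-conformal sets via convergence in distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bohl proved that the rescaled volume, surface area and curvature-direction measures of the parallel sets of a self-conformal set converge in logarithmic average, and he gave an integral formula for the limit. We give a short proof.

The average is the expected curvature in a small ball with random centre and radius. This random variable converges in distribution without any integrability assumption, and uniform integrability then carries its mean to the limit. The normal directions are controlled by the Arzel\`a--Ascoli theorem for a transfer operator, in place of the ergodic decomposition of a group extension.
\end{abstract}

\maketitle

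\section{Introduction}

Consider a compact set $F=\bigcup_{i\in I}\phi_iF\subseteq\Rd$ of dimension $D$, generated by finitely many conformal contractions with the Open Set Condition. Such a set is usually too rough to have curvature. Its parallel sets
\[
F_r:=\{z:\dist(z,F)\le r\},\qquad r>0,
\]
are better behaved. They carry measures $C_k(F_r,\cdot)$, $k=0,\dots,d$, on pairs of a point and a normal direction. The two highest orders are the volume and half the surface area, and the others are the Lipschitz--Killing curvatures. The rescaled measures $r^{D-k}C_k(F_r,\cdot)$ may oscillate as $r\to0$, so one averages them over the scales:
\begin{equation}\label{eq:limit}
C_k^{\mathrm{frac}}(F,\cdot):=\lim_{\epsilon\searrow0}\frac1{\ln(\emax/\epsilon)}\int_\epsilon^{\emax}r^{D-k}C_k(F_r,\cdot)\,\frac{dr}r .
\end{equation}
For $k=d$ this is the local version of the average Minkowski content.

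Bohl \cite{Bohl} proved that this weak limit exists, and expressed it as an integral over distorted copies of $F$. We give a simpler proof of both assertions (Theorem \ref{thm:main}). Two hypotheses enter, and only for $k\le d-2$:
\begin{enumerate}
\item Almost every radius is a regular value of the distance to $F$ and to almost every distorted copy (Assumption \ref{ass:reg}).
\item The rescaled curvature in small balls is uniformly integrable (Assumption \ref{ass:ui}). Each of the seven conditions listed in \cite{Bohl} implies this.
\end{enumerate}
Remark \ref{rem:compare} compares our statement with the printed one. There is one reservation. The paper \cite{Bohl} also offers a variant of the first hypothesis in terms of positive reach. We cover that variant only with an extra condition on the distorted copies. The proof in \cite{Bohl} needs the same condition, see Section \ref{sec:reach}.

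For self-similar sets, the average Minkowski content is due to Gatzouras \cite{Gat} and fractal curvature to Winter \cite{Win}, with extensions in \cite{Z11,WZ,RZ12,BZ}. For self-conformal sets, the Minkowski content has been treated on the line \cite{KK}, for conformal images of self-similar sets \cite{FK}, and by renewal theory under further geometric conditions \cite{Kom}. We know of no proof of the general theorem other than Bohl's.

That proof applies Birkhoff's theorem to an extension of the two-sided shift by the orthogonal group. It determines the ergodic components through Brin groups \cite{Dol}, and passes from almost every rotation to a prescribed one. A vector-valued Toeplitz theorem then merges this limit with the limit of the curvatures, and Young's inequality for Orlicz spaces yields integrability.

We need none of these tools. We regard the average in \eqref{eq:limit} as an expectation and compute the limit \emph{law} of the random variable behind it. This variable is an almost everywhere continuous function of three data of a word: its last letters, the position of its piece of $F$, and the rotation of that piece. One elementary lemma (Lemma \ref{lem:equi}) shows that these data equidistribute jointly, and the portmanteau theorem does the rest. As by-products, Bohl's $L\log L$ conditions relax to $L^1$, and the directional surface measure needs no regularity.

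Several ideas are borrowed. Spreading the curvature over $F$ by Fubini's theorem comes from \cite{RZ12,BZ}. The tent function, the renewal radii, the distortion and the limit formula are taken from \cite{Bohl}, where the use of reversed words is credited to \cite{Z01}. Magnifying at a random scale is the idea behind tangent measure distributions \cite{Graf,Pat} and the scenery flow \cite{BKPW}. The treatment of the transfer operator follows the classical pattern for equicontinuous Markov operators \cite{Ros}. Like \cite{Bohl}, we quote the continuity of curvature at regular values from \cite{RSM}. No result of \cite{Bohl} is used.

\section{Preliminaries}

\subsection{Self-conformal sets and dynamics}

A linear similarity is written as $L=|L|\,L^{\orth}$ with $L^{\orth}\in O(d)$. Closed and open balls are $B(x,r)$ and $\oB(x,r)$. The letter $C$ denotes positive constants that do not depend on words, points, radii or $\epsilon$.

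\begin{assumption}\label{ass:model}
The alphabet $I$ is finite, $|I|\ge2$, and $V\subseteq\Rd$ is open and connected. Each $\phi_i:V\to V$ is an injective $C^{1+\gamma}$ map with Lipschitz constant at most $s<1$ whose derivatives are similarities. There is a compact set $X\subseteq V$, the closure of its interior $\oX$, such that the sets $\phi_i\oX$ are disjoint subsets of $\oX$, and $\oX$ meets the attractor $F$.
\end{assumption}

The last requirement is no loss of generality under the Open Set Condition \cite{PRSS}. For a finite word $w=w_1\dots w_m\in I^*$ put $\phi_w:=\phi_{w_1}\circ\dots\circ\phi_{w_m}$; the empty word is allowed. We use the following standard facts \cite{MU,FL}.

There are a probability measure $\mu$ on $F$ and a continuous function $p>0$ on $F$ with $\int p\,d\mu=1$ such that
\begin{equation}\label{eq:conformal}
\int h\,d\mu=\sum_{i\in I}\int|\phi_i'x|^Dh(\phi_ix)\,d\mu(x),\qquad \sum_{i\in I}|\phi_i'x|^Dp(\phi_ix)=p(x)
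\end{equation}
for all Borel $h\ge0$ and all $x\in F$. We have $\mu B(x,r)\ge C^{-1}r^D$ for $x\in F$ and $r\le1$. Almost every $x$ has a unique address $x_1x_2\dots$, and we write $x|m:=x_1\dots x_m$ and $\sigma x:=\phi_{x_1}^{-1}x$. The measure $\nu:=p\mu$ is $\sigma$-invariant and ergodic. Its Lyapunov exponent and entropy are
\[
\lambda:=-\int\ln|\phi_{x_1}'(\sigma x)|\,d\nu(x),\qquad H_\nu=D\lambda .
\]
Bounded distortion says that $|\phi_w'x|\le C|\phi_w'y|$ for $x,y\in F$, and that for some $c_\phi\ge1$
\begin{equation}\label{eq:ball}
\oB\bigl(\phi_wx,\;c_\phi^{-1}|\phi_w'x|\dist(x,X^c)\bigr)\subseteq\phi_w\oX,\qquad x\in F,\ w\in I^* .
\end{equation}
In particular $|\phi_w'x|^D$ is comparable to $\mu(\phi_wF)$. Since also $|\phi_w'x|\le s^{|w|}$,
\begin{equation}\label{eq:mass}
\sum_{|w|=m}|\phi_w'x|^D\le C,\qquad \sum_{w:\,|\phi_w'x|>e^{-t}}|\phi_w'x|^D\le C(1+t)\quad(t\ge0).
\end{equation}

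Let $\Omega$ be the set of left-infinite words $\omega=\dots\omega_2\omega_1$, and put $\omega^m:=\omega_m\dots\omega_1$. In $W:=I^*\cup\Omega$ let $[v]$ be the set of words that end in $v\in I^*$. These sets and their complements generate a compact metrizable topology on $W$, in which $\omega^m\to\omega$. By \eqref{eq:conformal} there are measures $\beta_x$ on $\Omega$ and $\nubi$ on $\Omega\times F$ with
\[
\beta_x[v]=|\phi_v'x|^Dp(\phi_vx),\qquad d\nubi(\omega,x)=d\beta_x(\omega)\,d\mu(x).
\]
The measure $\nubi$ is the natural extension of $\nu$.

The \emph{distortion} of $\phi_w$ at $x\in F$ is the map
\[
\psi_{w,x}y:=(\phi_w'x)^{-1}(\phi_wy-\phi_wx),\qquad y\in V.
\]
By Lemma \ref{lem:distortion} it extends continuously to all $w\in W$. Fix a reference point $(\eta,u)\in\Omega\times F$ and define, for $x\in F$ and $w\in I^*$,
\begin{equation}\label{eq:cocycle}
\Theta(x):=(\psi_{\eta,u}'x)^{\orth},\qquad g_w(x):=\Theta(\phi_wx)\,(\phi_w'x)^{\orth}\,\Theta(x)^{-1}.
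\end{equation}
Then $g_{vw}(x)=g_v(\phi_wx)g_w(x)$. Let $G\subseteq O(d)$ be the closed group generated by all $g_i(x)$, $i\in I$, $x\in F$, and let $\HG$ be its Haar probability. A continuous function $f$ on $V\times S^{d-1}$ has the $G$-invariant average
\begin{equation}\label{eq:fbar}
\bar f(n):=\int_F\int_Gf\bigl(y,\Theta(y)^{-1}gn\bigr)\,d\HG(g)\,d\mu(y),\qquad n\in S^{d-1}.
\end{equation}

\subsection{Curvature}

Let $K\subseteq\Rd$ be compact and nonempty, and let $r>0$. We recall the signed measures $C_k(K_r,\cdot)$ on $K_r\times S^{d-1}$, and say which radii we call \emph{$k$-regular} for $K$.

The measure $C_d(K_r,\cdot)$ is Lebesgue measure on $K_r$ times the uniform probability on the sphere. Every $r$ is $d$-regular.

The measure $C_{d-1}(K_r,\cdot)$ is half the perimeter measure of $K_r$, lifted by the outer unit normal. We call $r$ $(d-1)$-regular if $t\mapsto\vol(K_t)$ has the derivative $\Per(K_r)$ at $r$. By the coarea formulas \cite{AFP}, almost every $r$ is $(d-1)$-regular, and for almost every $r$ the perimeter measure is $\mathcal H^{d-1}$ on $\partial K_r$. So this definition agrees with the one in \cite{Bohl} for almost all $r$.

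For $k\le d-2$, we call $r$ $k$-regular if it is a regular value of $\dist(\cdot,K)$. This means that no point at distance $r$ from $K$ lies in the convex hull of its nearest points in $K$. Then the closure $\widetilde{K_r}$ of the complement of $K_r$ has positive reach \cite{Fu}. The measure $C_k(K_r,\cdot)$ is $(-1)^{d-1-k}$ times the curvature-direction measure of $\widetilde{K_r}$ \cite{Fed,Z86}, with the normals reversed.

We write $C_k^{\var}(K_r,B)$ for the variation on $B\times S^{d-1}$. All these objects are Borel functions of $(K,r)$; compare \cite[Section 2.3]{Z11}. They have three properties that matter here.

\emph{Covariance.} A similarity $S$ with ratio $\varrho$ acts by $(z,n)\mapsto(Sz,S^{\orth}n)$. It preserves $k$-regularity, and $C_k((SK)_{\varrho r},\cdot)=\varrho^kS_*C_k(K_r,\cdot)$.

\emph{Locality.} Parallel sets that agree in an open set have the same curvature measures over that set. Accordingly, $C_k(K_r,\cdot)$ is also defined over any open set in which $K_r$ agrees with a parallel set of $k$-regular radius.

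\emph{Continuity.} This is the following known fact. Section \ref{sec:continuity} derives it from the literature.

\begin{fact}\label{fact:cont}
Let $r$ be $k$-regular for $K$, and let $K^j\to K$ in the Hausdorff metric. Then the measures $C_k(K^j_r,\cdot)$ are defined for large $j$, have bounded total variations, and converge weakly to $C_k(K_r,\cdot)$.
\end{fact}

\subsection{Remaining notation}

Fix constants $a>1$, $0<\emax\le a^{-1}\dist(F,V^c)$ and $c_R>0$ with $2ac_\phi c_R\le1$ and $c_R\dist(x,X^c)\le\emax$ for all $x\in F$. (The constant chosen in \cite{Bohl} qualifies.) The \emph{renewal radii} and their first layer are
\begin{gather*}
R(x,m):=c_R\sup_{j\ge m}|\phi_{x|j}'(\sigma^jx)|\dist(\sigma^jx,X^c),\\
\Delta:=\{(x,r):R(x,1)<r\le R(x,0)\}.
\end{gather*}
Radii always carry the measure $dr/r$.

Let $A(t,r):=\max\{1-t/(ar),0\}$. For a conformal map $\psi$ on $V$, a point $x\in F$ and $r>0$, the \emph{local curvature} is the signed measure
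\begin{equation}\label{eq:kappa}
d\kappa^\psi_{x,r}(z,n):=\frac{r^{D-k}A(|z-\psi x|,r)}{\int_F|\psi'y|^DA(|z-\psi y|,r)\,d\mu(y)}\;dC_k\bigl((\psi F)_r,(z,n)\bigr).
\end{equation}
It lives over $\oB(\psi x,ar)$, and the denominator is positive wherever $\dist(z,\psi F)<ar$. We omit $\psi$ when it is the identity, and write $\|\cdot\|$ for total variation. The powers of $\varrho$ in \eqref{eq:kappa} cancel under a similarity $S$ with ratio $\varrho$, so
\begin{equation}\label{eq:cov}
\kappa^{S\circ\psi}_{x,\varrho r}=S_*\kappa^\psi_{x,r}.
\end{equation}
If $z\in F_r$, then $A(|z-\cdot|,r)\ge(a-1)/2a$ on a ball of radius $(a-1)r/2$ centred in $F$. Hence, for $r\le\emax$,
\begin{equation}\label{eq:theta}
\|\kappa_{x,r}\|\le C\,\theta(x,r),\qquad\text{where }\ \theta(x,r):=r^{-k}C_k^{\var}\bigl(F_r,\oB(x,ar)\bigr).
\end{equation}
Finally, put $T:=\ln(\emax/\epsilon)$. Let $\PP_\epsilon$ be the probability measure $T^{-1}d\mu(x)\,dr/r$ on $F\times(\epsilon,\emax]$, and $\EE_\epsilon$ its expectation.

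\section{Main result and Limit formula}

\begin{assumption}[Regularity of parallel sets]\label{ass:reg}
Almost every $r>0$ is $k$-regular for $F$. The same holds for $\psi_{\omega,u}F$, for $\nubi$-almost every $\omega$.
\end{assumption}

This is automatic if $k\ge d-1$, and by \cite{Fu} also if $d\le3$.

\begin{assumption}[Uniform integrability]\label{ass:ui}
\[
\lim_{N\to\infty}\limsup_{\epsilon\searrow0}\ \EE_\epsilon\bigl[\|\kappa_{x,r}\|\,1\{\|\kappa_{x,r}\|>N\}\bigr]=0 .
\]
\end{assumption}

To state Bohl's conditions, let the base point $b$ be either the fixed point $u$ or the variable $x$. For $w\in I^*$ define the following functions of $(x,r)$:
\begin{align*}
\iota_\epsilon&:=1\{\max(R(x,0),\epsilon)<r\le\emax\},\\
\pi_w&:=1_\Delta\bigl(x,r/|\psi_{w,b}'x|\bigr)\,\|\kappa^{\psi_{w,b}}_{x,r}\|,\\
\theta_w&:=1_\Delta\bigl(x,r/|\psi_{w,b}'x|\bigr)\,r^{-k}C_k^{\var}\bigl((\psi_{w,b}F)_r,\oB(\psi_{w,b}x,ar)\bigr).
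\end{align*}

\begin{prop}\label{prop:suff}
Under Assumptions \ref{ass:model} and \ref{ass:reg}, each of the following conditions implies Assumption \ref{ass:ui}. Integrability refers to $d\nubi(\omega,x)\,dr/r$.
\begin{enumerate}
\item[(a)] $k=d$ or $k=d-1$.
\item[(b)] $\theta$ is essentially bounded on $F\times(0,\emax]$.
\item[(c)] The functions $\theta^*:=\sup_{M\ge1}\frac1M\sum_{m<M}\theta_{\omega^m}$ and $\sup_{\epsilon\le\emax/2}\iota_\epsilon\theta/T$ are integrable.
\item[(d)] The following functions, $0<\epsilon<\emax/2$, are uniformly integrable:
\[
U_\epsilon:=\frac1T\Bigl(\iota_\epsilon\|\kappa_{x,r}\|+\sum_{m\ge0}1\{r|\phi_{\omega^m}'b|>\epsilon\}\,\pi_{\omega^m}\Bigr).
\]
\end{enumerate}
\end{prop}

In the list of \cite[Assumption 3.2]{Bohl}, items 1 and 2 are (a), item 3 implies (b), and items 6 and 7 are (d) with $b=u$ and $b=x$. Items 4 and 5 are (c) with $b=x$ and $b=u$, except that they ask for integrability of $\theta^*\ln^+\theta^*$. That is stronger, because $\theta^*$ vanishes outside a set of finite measure (Section \ref{sub:suff}).

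\begin{thm}\label{thm:main}
Let $k\in\{0,\dots,d\}$, and let Assumptions \ref{ass:model}, \ref{ass:reg} and \ref{ass:ui} hold. For every continuous $f:V\times S^{d-1}\to\mathbb R$, the limit \eqref{eq:limit} exists at $f$, is finite, and equals
\begin{align}
C_k^{\mathrm{frac}}(F,f)
&=\frac D{H_\nu}\int_{\Omega\times F}\ \int_{|\psi_{\omega,u}'x|R(x,1)}^{|\psi_{\omega,u}'x|R(x,0)}\kappa^{\psi_{\omega,u}}_{x,r}(\bar f)\,\frac{dr}r\,d\nubi(\omega,x)\label{eq:formula-u}\\
&=\frac D{H_\nu}\int_{\Omega\times F}\ \int_{R(x,1)}^{R(x,0)}\kappa^{\psi_{\omega,x}}_{x,r}\bigl(\bar f\circ(\psi_{\omega,u}'x)^{\orth}\bigr)\,\frac{dr}r\,d\nubi(\omega,x).\label{eq:formula-x}
\end{align}
Here $\bar f$ is read as a function of $(z,n)$ that does not depend on $z$.
\end{thm}

If $f$ does not depend on the direction, then $\bar f=\int f\,d\mu$. The measures $\kappa$ of order $d$ are positive and nonzero. This gives:

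\begin{cor}
The projection of $C_k^{\mathrm{frac}}(F,\cdot)$ to $\Rd$ is a multiple of $\mu$. For $k\ge d-1$ the limit exists under Assumption \ref{ass:model} alone, and for $k=d$ the multiple is positive.
\end{cor}

\begin{rem}\label{rem:compare}
Bohl writes the inner integrals in the coordinates before $\psi$ is applied. His integrand $f^{\mathrm{fib}}_\omega(z,n)$ is $\bar f((\psi_{\omega,u}'z)^{\orth}n)$, and the change of variables by $\psi$ turns his two formulas into \eqref{eq:formula-u} and \eqref{eq:formula-x}.

In three places we follow what \cite{Bohl} uses rather than what it displays. The factors of $g_i(x)$ are displayed there in reverse order; ours is the order given by the general formula for the ergodicity group in his proof. The ball in items 4 and 5 is displayed as $\psi\oB(x,ar)$, but is used as the support $\oB(\psi x,ar)$ of the tent function. Item 4 is displayed with base point $u$, but it is the case $b=x$ of his argument, as in his introduction. For the variant of Assumption \ref{ass:reg}, see Section \ref{sec:reach}.
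\end{rem}

\section{Proofs}

Assumptions \ref{ass:model} and \ref{ass:reg} are in force. Only the values of $f$ on the compact set $F_{\emax}\times S^{d-1}$ matter, so we take $f$ continuous with compact support in $\Rd\times S^{d-1}$. The main argument comes first. The lemmas it quotes follow, and they do not depend on it.

\subsection{Exposing a random variable}

For $\psi=\id$, the denominator in \eqref{eq:kappa} is the $\mu$-integral of the tent function in the numerator. Fubini's theorem therefore gives $\int\kappa_{x,r}(f)\,d\mu(x)=r^{D-k}C_k(F_r,f)$, and likewise for the variations. Whenever $\EE_\epsilon\|\kappa_{x,r}\|<\infty$, it follows that
\begin{equation}\label{eq:expect}
\frac1T\int_\epsilon^{\emax}r^{D-k}C_k(F_r,f)\,\frac{dr}r=\EE_\epsilon\,\kappa_{x,r}(f).
\end{equation}

\subsection{The local curvature converges in distribution}

A typical small ball is the image of a ball from the layer $\Delta$ under a long word. The last letters of the word decide the shape of $F$ in the ball, while the test function sees only the position $y$ and a rotation. In the limit these data become independent.

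\begin{prop}[Core of the proof]\label{prop:core}
The measure
\[
d\PP:=\lambda^{-1}1_\Delta(x,r)\,\frac{dr}r\,d\nubi(\omega,x)\,d\mu(y)\,d\HG(g)
\]
is a probability. As $\epsilon\searrow0$, the law of $\kappa_{x,r}(f)$ under $\PP_\epsilon$ converges weakly to the law under $\PP$ of
\[
Z:=\int f\bigl(y,\Theta(y)^{-1}g\,\Theta(x)n\bigr)\,d\kappa^{\psi_{\omega,x}}_{x,r}(z,n).
\]
\end{prop}

\begin{proof}
Let $\chi:\mathbb R\to\mathbb R$ be bounded and continuous. By Lemma \ref{lem:renewal}, the region $R(x,0)<r\le\emax$ has finite measure and the rest unfolds over $\Delta$:
\begin{equation}\label{eq:core}
\EE_\epsilon\,\chi(\kappa_{x,r}(f))=O\Bigl(\frac1T\Bigr)+\int_\Delta\frac1T\sum_{w:\,r|\phi_w'x|>\epsilon}|\phi_w'x|^D\,\chi\bigl(\kappa_{\phi_wx,\,r|\phi_w'x|}(f)\bigr)\,\frac{dr}r\,d\mu(x).
\end{equation}
Fix $(x,r)\in\Delta$ such that all the radii $r|\phi_w'x|$ are $k$-regular for $F$, and $r$ is $k$-regular for $\psi_{\omega,x}F$ for $\beta_x$-almost every $\omega$. Almost every pair qualifies, by Assumption \ref{ass:reg} and because $\psi_{\omega,x}F$ is similar to $\psi_{\omega,u}F$, see \eqref{eq:base}.

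Extend $Z$ to a function on $W\times F\times G$ by
\[
Z(w,y,g):=\int f\bigl(y+|\phi_w'x|\,Qz,\;Qn\bigr)\,d\kappa^{\psi_{w,x}}_{x,r}(z,n),\qquad Q:=\Theta(y)^{-1}g\,\Theta(x).
\]
Here $|\phi_w'x|:=0$ for infinite $w$, and $Z:=0$ where the measure is undefined. If $w$ is finite and $(y,g)=(\phi_wx,g_w(x))$, then $Q=(\phi_w'x)^{\orth}$. So Lemma \ref{lem:local} says
\[
\kappa_{\phi_wx,\,r|\phi_w'x|}(f)=Z\bigl(w,\phi_wx,g_w(x)\bigr).
\]
For $\epsilon<r$ the integrand in \eqref{eq:core} is thus $\frac tT M_{x,t}(\chi\circ Z)$, where $t:=\ln(r/\epsilon)\le T$ and $M_{x,t}$ is the measure from Lemma \ref{lem:equi}.

The integrand of $Z$ depends continuously on $(w,y,g)$, uniformly for $|z|\le ar$. By Lemma \ref{lem:limit}, $Z$ is therefore continuous at every $(\omega,y,g)$ such that $r$ is $k$-regular for $\psi_{\omega,x}F$. These points have full measure for $\beta_x\otimes\mu\otimes\HG$. Since $t/T\to1$, Lemma \ref{lem:equi} and the portmanteau theorem give
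\[
\frac tT\,M_{x,t}(\chi\circ Z)\longrightarrow\frac1\lambda\int\chi\circ Z\;d(\beta_x\otimes\mu\otimes\HG).
\]
By \eqref{eq:mass}, the integrand in \eqref{eq:core} is uniformly bounded for $T\ge1$, and $\Delta$ has finite measure. Hence $\EE_\epsilon\,\chi(\kappa_{x,r}(f))\to\int\chi(Z)\,d\PP$. The choice $\chi=1$ shows that $\PP$ is a probability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have $|\kappa_{x,r}(f)|\le\|f\|_\infty\|\kappa_{x,r}\|$. Assumption \ref{ass:ui} makes \eqref{eq:expect} valid for small $\epsilon$, and it upgrades convergence in distribution to convergence of the means \cite[Theorem 2.20]{vdV}. So $Z$ is integrable and the limit \eqref{eq:limit} equals $\int Z\,d\PP$.

Integrating $Z$ over $y$ and $g$ gives $\kappa^{\psi_{\omega,x}}_{x,r}(\bar f\circ\Theta(x))$. By Lemma \ref{lem:distortion}, $(\psi_{\omega,u}'x)^{\orth}$ lies in $G\,\Theta(x)$. As $\bar f$ is $G$-invariant and $1/\lambda=D/H_\nu$, this proves \eqref{eq:formula-x}. Formula \eqref{eq:formula-u} follows from \eqref{eq:cov}, applied to the similarity in \eqref{eq:base}.
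\end{proof}

\subsection{Distortion and equidistribution of words}

A letter added on the left of a long word acts on a tiny set, where it is almost linear. It hardly changes the distortion.

\begin{lem}[Distortion]\label{lem:distortion}
The maps $(w,x,y)\mapsto\psi_{w,x}y$ and $(w,x,y)\mapsto\psi_{w,x}'y$ extend continuously to $W\times F\times V$. Each $\psi_{w,x}$ is conformal, and
\begin{equation}\label{eq:base}
\psi_{w,u}y=\psi_{w,u}x+(\psi_{w,u}'x)\,\psi_{w,x}y .
\end{equation}
For $\omega\in\Omega$ and $x\in F$,
\begin{equation}\label{eq:holonomy}
\lim_{m\to\infty}g_{\omega^m}(u)^{-1}g_{\omega^m}(x)=(\psi_{\omega,u}'x)^{\orth}\,\Theta(x)^{-1}.
\end{equation}
In particular, the right side belongs to $G$, and it is the identity for $\omega=\eta$.
\end{lem}

\begin{proof}
Let $y$ range over a compact subset of $V$. Its images under the $\phi_w$ accumulate only at $F$, so they all lie in one compact subset of $V$. For finite $w$ and $i\in I$, the chain rule gives
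\[
\psi_{iw,x}'y=(\phi_w'x)^{-1}\Bigl[\phi_i'(\phi_wx)^{-1}\phi_i'(\phi_wy)\Bigr](\phi_w'x)\cdot\psi_{w,x}'y .
\]
By H\"older continuity, the bracket is within $Cs^{\gamma|w|}$ of the identity. Conjugation by a similarity does not change the operator norm. So $\psi_{w,x}'y$ is a product of similarities that approach the identity at a geometric rate. Its ratio stays in $[C^{-1},C]$, and
\[
\|\psi_{vw,x}'y-\psi_{w,x}'y\|\le Cs^{\gamma|w|}\qquad(v,w\in I^*).
\]
Since $\psi_{w,x}x=0$ and $V$ is connected, integration along paths gives the same estimate for the maps. This proves the continuous extension.

Identity \eqref{eq:base} is immediate for finite $w$ and passes to the limit. For \eqref{eq:holonomy}, note that $\Theta(u)=\id$, so that for finite $w$
\begin{equation}\label{eq:gw}
g_w(x)=\bigl[\Theta(\phi_wx)\Theta(\phi_wu)^{-1}\bigr]\,g_w(u)\,(\psi_{w,u}'x)^{\orth}\,\Theta(x)^{-1}.
\end{equation}
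The bracket tends to the identity as $|w|\to\infty$, because $\Theta$ is uniformly continuous on $F$.
\end{proof}

The next lemma contains all the dynamics of the proof.

\begin{lem}[Equidistribution]\label{lem:equi}
For every $x\in F$, the measures
\[
M_{x,t}:=\frac1t\sum_{w\in I^*:\,|\phi_w'x|>e^{-t}}|\phi_w'x|^D\,\delta_{(w,\,\phi_wx,\,g_w(x))}
\]
on $W\times F\times G$ converge weakly to $\lambda^{-1}\beta_x\otimes\mu\otimes\HG$ as $t\to\infty$.
\end{lem}

\begin{proof}
Put $\umu:=\mu\otimes\HG$ and $\Phi_w(x,g):=(\phi_wx,g_w(x)g)$, so that $\Phi_{vw}=\Phi_v\circ\Phi_w$. For $h\in C(F\times G)$ let
\[
\cL h(x,g):=\sum_{i\in I}|\phi_i'x|^D\,h(\Phi_i(x,g)).
\]
By \eqref{eq:conformal}, $\cL p=p$ and $\int\cL h\,d\umu=\int h\,d\umu$.

\emph{Step 1: continuous fixed points of $\cL$ are multiples of $p$.} Suppose $\cL(pJ)=pJ$. Then
\[
\int\sum_{i\in I}|\phi_i'x|^Dp(\phi_ix)\,(J\circ\Phi_i-J)^2\,d\umu=\int\bigl(\cL(pJ^2)-2J\,\cL(pJ)+J^2\cL p\bigr)\,d\umu=0 .
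\]
As $\umu$ has full support, $J\circ\Phi_i=J$ everywhere. By \eqref{eq:holonomy}, the distance between $\Phi_{\eta^m}(x,g)$ and $\Phi_{\eta^m}(u,g)$ tends to zero, so $J(x,g)=J(u,g)$. Thus $J$ is a function of $g$ alone. It is invariant under left multiplication by the generators of $G$, hence constant.

\emph{Step 2: the Ces\`aro means of $\cL^mh$ converge to $p\int h\,d\umu$.} Write
\[
\cL^mh(x,g)=\sum_{|w|=m}|\phi_w'u|^D\cdot|\psi_{w,u}'x|^D\,h(\phi_wx,g_w(x)g).
\]
The coefficients $|\phi_w'u|^D$ have bounded sum. The functions they multiply are bounded and equicontinuous, uniformly in $w$, by \eqref{eq:gw} and the continuity of $\psi_{w,u}'x$ on the compact space $W\times F$. By the Arzel\`a--Ascoli theorem, the means $\frac1M\sum_{m<M}\cL^mh$ are relatively compact in $C(F\times G)$. Every limit point is fixed by $\cL$ and has the same integral as $h$. Step 1 identifies it.

\emph{Step 3: from word length to contraction ratio.} Since $|\phi_w'x|^D\le C\mu(\phi_wF)$, the sum of $|\phi_w'x|^D$ over the words that satisfy exactly one of the conditions $|\phi_w'x|>e^{-t}$ and $|w|<t/\lambda$ is at most
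\[
C\int_F\#\bigl\{m:\text{exactly one of }|\phi_{y|m}'x|>e^{-t}\text{ and }m<t/\lambda\text{ holds}\bigr\}\,d\mu(y).
\]
Birkhoff's theorem for $\nu$ and bounded distortion give $-\frac1m\ln|\phi_{y|m}'x|\to\lambda$ for almost all $y$. So the count is $o(t)$ almost everywhere. It is also at most $C(1+t)$, so its integral is $o(t)$. With Step 2 we obtain, for every $(x,g)$,
\begin{equation}\label{eq:renewal}
\frac1t\sum_{w:\,|\phi_w'x|>e^{-t}}|\phi_w'x|^D\,h(\Phi_w(x,g))\longrightarrow\frac{p(x)}\lambda\int h\,d\umu .
\end{equation}

\emph{Step 4: the last letters.} The words in $[v]$ are the words $wv$, and $|\phi_{wv}'x|=|\phi_w'(\phi_vx)|\,|\phi_v'x|$. Apply \eqref{eq:renewal} at the point $\Phi_v(x,\id)$, with $t+\ln|\phi_v'x|$ in place of $t$:
\[
M_{x,t}(1_{[v]}\otimes h)\longrightarrow\frac{|\phi_v'x|^Dp(\phi_vx)}\lambda\int h\,d\umu=\frac{\beta_x[v]}\lambda\int h\,d\umu .
\]
These test functions span a dense subspace of $C(W\times F\times G)$, and the masses are bounded by \eqref{eq:mass}.
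\end{proof}

\subsection{Renewal radii}

The images of $\Delta$ under the maps $(x,r)\mapsto(\phi_wx,r|\phi_w'x|)$ tile almost all pairs with $r\le R(x,0)$. What remains above them is negligible in the average.

\begin{lem}\label{lem:renewal}
The set $\{(x,r):R(x,1)<r\le\emax\}$, which contains $\Delta$, has finite measure for $d\mu\,dr/r$. For Borel functions $q\ge0$,
\begin{equation}\label{eq:unfold}
\int_F\int_0^{R(x,0)}q(x,r)\,\frac{dr}r\,d\mu(x)=\int_\Delta\sum_{w\in I^*}|\phi_w'x|^D\,q\bigl(\phi_wx,r|\phi_w'x|\bigr)\,\frac{dr}r\,d\mu(x).
\end{equation}
\end{lem}

\begin{proof}
The first assertion is the known integrability of $\ln R$ (compare \cite{Graf,Pat}). Choose a nonempty word $v$ with $\phi_vF\subseteq\oX$. Let $N(x)$ be the least $j\ge1$ such that the address of $\sigma^{j|v|}x$ starts with $v$. By definition of $R$, we have $\ln(\emax/R(x,1))\le CN(x)$. Bounded distortion gives $\mu(\phi_{wv}F)\ge C^{-1}\mu(\phi_wF)$ for all $w$. So $N$ has geometric tails and is integrable.

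The radii $R(x,m)\le s^m\emax$ decrease to zero, and the chain rule gives
\[
R(\phi_wx,|w|+j)=|\phi_w'x|\,R(x,j).
\]
Cut the left side of \eqref{eq:unfold} into the layers $R(x,m+1)<r\le R(x,m)$. In layer $m$, apply \eqref{eq:conformal} $m$ times and rescale $r$ by $|\phi_w'x|$. This produces the terms with $|w|=m$.
\end{proof}

\subsection{Localizing the curvature and passing to the limit}

Below the renewal radius, the ball that supports $\kappa$ sees only one piece $\phi_wF$. That piece is a similar copy of $\psi_{w,x}F$.

\begin{lem}\label{lem:local}
Let $r\le R(x,0)$ and $w\in I^*$, and let $\hat r:=r|\phi_w'x|$ be $k$-regular for $F$. With $\hat x:=\phi_wx$ and $Sz:=\hat x+(\phi_w'x)z$, the sets $F_{\hat r}$ and $S\bigl((\psi_{w,x}F)_r\bigr)$ agree in $\oB(\hat x,a\hat r)$, and
\[
\kappa_{\hat x,\hat r}=S_*\kappa^{\psi_{w,x}}_{x,r}.
\]
\end{lem}

\begin{proof}
Apply \eqref{eq:ball} to the word $w\,(x|j)$ and the point $\sigma^jx$, and take the supremum over $j\ge0$. As $2ac_\phi c_R\le1$, this gives $\oB(\hat x,2a\hat r)\subseteq\phi_w\oX$. For any other word $v$ of length $|w|$, the set $\phi_vF\subseteq\overline{\phi_v\oX}$ misses the open set $\phi_w\oX$. So within this ball $F$ agrees with $\phi_wF$, and $\mu$ agrees with the image of $|\phi_w'|^D\mu$ under $\phi_w$.

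Consequently, over $\oB(\hat x,a\hat r)$ the parallel sets $F_{\hat r}$ and $(\phi_wF)_{\hat r}$ agree, and so do the denominators in \eqref{eq:kappa} for the maps $\id$ and $\phi_w$. Locality gives $\kappa_{\hat x,\hat r}=\kappa^{\phi_w}_{x,\hat r}$. Now use $\phi_w=S\circ\psi_{w,x}$ and \eqref{eq:cov}.
\end{proof}

\begin{lem}\label{lem:limit}
Let $x,b\in F$, let $r$ be $k$-regular for $\psi_{\omega,b}F$, and let $w_j\to\omega$ in $W$. Then the measures $\kappa^{\psi_{w_j,b}}_{x,r}$ are defined for large $j$, have bounded total variations, and converge weakly to $\kappa^{\psi_{\omega,b}}_{x,r}$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:distortion}, the maps $\psi_{w_j,b}$ and their derivatives converge uniformly on $F$. So Fact \ref{fact:cont} applies to the sets $\psi_{w_j,b}F$. Fix $1<a'<a$. For large $j$, their curvature measures live over the compact set $(\psi_{\omega,b}F)_{a'r}$. On that set the numerators and denominators in \eqref{eq:kappa} converge uniformly, and the limit denominator is continuous and positive.
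\end{proof}

\subsection{Sufficient conditions for uniform integrability}\label{sub:suff}

Along almost every $\omega$ the local curvatures stay bounded, by Lemma \ref{lem:limit}. Large values therefore come from a small set of $(\omega,x,r)$, and Bohl's conditions say that such a set carries little curvature.

\begin{proof}[Proof of Proposition \ref{prop:suff}]
Condition (b) suffices by \eqref{eq:theta}.

\emph{(a) implies (b).} This is trivial for $k=d$. For $k=d-1$ put $K:=F\cap B(x,(a+1)r)$. Then $F_r$ and $K_r$ agree in $\oB(x,ar)$, and $\Per(K_r)\le d\vol(K_r)/r\le Cr^{d-1}$ by \eqref{eq:kneser}.

For the other conditions, note that $r|\phi_w'b|=r'|\phi_w'x|$ with $r':=r/|\psi_{w,b}'x|$. By Lemma \ref{lem:local}, \eqref{eq:base} and covariance, almost everywhere
\begin{equation}\label{eq:pi}
\pi_w=1_\Delta(x,r')\,\|\kappa_{\phi_wx,\,r'|\phi_w'x|}\|,\qquad\theta_w=1_\Delta(x,r')\,\theta(\phi_wx,r'|\phi_w'x|).
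\end{equation}
Since $r/r'\in[C^{-1},C]$, the functions $\theta^*$ and $U_\epsilon$ vanish outside the set
\[
E:=\{(\omega,x,r):C^{-1}R(x,1)<r\le C\emax\}.
\]
This set has finite measure by Lemma \ref{lem:renewal}.

\emph{(c) implies (d).} By \eqref{eq:pi} and \eqref{eq:theta}, $\pi_w\le C\theta_w$. A nonzero term of the sum in $U_\epsilon$ has $\epsilon<r'|\phi_{\omega^m}'x|\le s^m\emax$, that is, $m<T/|\ln s|$. As $T\ge\ln2$, the sum is at most $CT\theta^*$. So $U_\epsilon\le C(\iota_\epsilon\theta/T+\theta^*)$, which has an integrable majorant.

\emph{(d) suffices.} Let $E_N$ be the part of $E$ where $\|\kappa_{x,r}\|>N$ or $\sup_m\pi_{\omega^m}>N$. By Assumption \ref{ass:reg} and Lemma \ref{lem:limit}, this supremum is finite almost everywhere. So the measure of $E_N$ tends to zero as $N\to\infty$.

Apply \eqref{eq:unfold} to $q:=\|\kappa_{x,r}\|\,1\{\|\kappa_{x,r}\|>N,\ r>\epsilon\}$. By \eqref{eq:pi} and the substitution $r'\mapsto r$, the term of the word $w$ equals
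\[
\int_F\int_0^\infty1\{r|\phi_w'b|>\epsilon\}\,1\{\pi_w>N\}\,\pi_w\,|\phi_w'x|^D\,\frac{dr}r\,d\mu(x).
\]
Use $|\phi_w'x|^D\le C\beta_x[w]$ and sum over $w$. Then add the region $r>R(x,0)$, using $\mu\le C\nu$. The result is
\[
\EE_\epsilon\bigl[\|\kappa_{x,r}\|\,1\{\|\kappa_{x,r}\|>N\}\bigr]\le C\int_{E_N}U_\epsilon\,\frac{dr}r\,d\nubi(\omega,x).
\]
By (d), the right side tends to zero as $N\to\infty$, uniformly in $\epsilon$.
\end{proof}

\section{Appendix: Continuity of curvature}\label{sec:continuity}

\begin{proof}[Proof of Fact \ref{fact:cont}]
In each case the supports stay in a fixed compact set, so weak convergence implies that the total variations are bounded.

\emph{Order $k\le d-2$.} By \cite[Theorem 5.2]{RSM} and its proof, $r$ is a regular value for $K^j$ when $j$ is large, and the sets $\widetilde{K^j_r}$ converge to $\widetilde{K_r}$ in the Hausdorff metric with reach bounded away from zero. Under these conditions the normal cycles converge \cite[Theorem 3.1]{RZ01}, and with them the curvature-direction measures \cite{Z86}.

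\emph{Order $d$.} The indicator functions of $K^j_r$ converge to that of $K_r$ outside the Lebesgue null set $\{\dist(\cdot,K)=r\}$, hence in $L^1$.

\emph{Order $d-1$.} Put $v_K(t):=\vol(K_t)$. The function $t\mapsto v_K(t^{1/d})$ is concave, by results of Kneser and Stach\'o \cite[Theorem 1]{Sta}. The perimeter is lower semicontinuous in $L^1$, and $\Per(K_t)=v_K'(t)$ for almost all $t$. So for every $K$ and $r$,
\begin{equation}\label{eq:kneser}
\Per(K_r)\le v_K'(r+)\le d\,v_K(r)/r .
\end{equation}
By the previous case, $v_{K^j}\to v_K$ pointwise. Concavity gives $v_{K^j}'(r+)\to v_K'(r)=\Per(K_r)$. Together with \eqref{eq:kneser} and lower semicontinuity, this yields $\Per(K^j_r)\to\Per(K_r)$. Reshetnyak's continuity theorem \cite[Theorem 2.39]{AFP} states that $L^1$ convergence of sets, together with convergence of their perimeters, implies weak convergence of the perimeter measures lifted by the normals.
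\end{proof}

\section{Appendix: Positive reach in place of regular values}\label{sec:reach}

Assumption \ref{ass:reg} is the main form of \cite[Assumption 3.1]{Bohl}. The variant given there asks, for almost all $r$ and $\omega$, that $\widetilde{F_r}$ have positive reach and no two opposite normals at one point, and that $\widetilde{(\psi_{\omega,u}F)_r}$ have positive reach.

For any compact $K$, positive reach of $\widetilde{K_r}$ and the absence of opposite normals force $r$ to be a regular value, with countably many exceptions. Indeed, suppose $r$ is not one of the countably many local maximum values of $\dist(\cdot,K)$. Then every $z$ at distance $r$ from $K$ belongs to $\widetilde{K_r}$, and the directions from $z$ to its nearest points in $K$ are normals. The normal cone is convex. If $z$ were in the convex hull of these points, the cone would contain a line.

So Theorem \ref{thm:main} covers the variant once opposite normals are excluded for the distorted sets as well. It covers the variant as printed if $d\le3$, if $k\ge d-1$, or if the $\phi_i$ are similarities. In the remaining cases we do not prove the printed variant, and neither does \cite{Bohl}. There the conclusion of Fact \ref{fact:cont} is quoted from \cite{RSM} for every radius of positive reach, but \cite{RSM} assumes a regular value, and the stronger claim is false. In the plane, take $K=\{\pm e_1\}$, $K^j=\{\pm(1-1/j)e_1\}$ and $r=1$. Then $\widetilde{K_1}$ has reach $1$ and $C_0(K_1,\cdot)$ has total mass $2$, whereas $C_0(K^j_1,\cdot)$ has total mass $1$ for every $j$.

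\end{document}
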